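\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}[remark]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\nrm}[1]{\lVert #1\rVert_\infty}

\begin{document}

\title{Dense and sparse curves together: The minimax sup-norm risk for the functional mean under arbitrary sampling frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax risk in the supremum norm for the mean of a random field whose $i$th replicate is observed with errors at $p_i$ random points. The result holds for every $n$ and every vector $(p_1,\dots,p_n)$, in any dimension, and it has no logarithmic gap. The risk is given by an explicit chaining sum, and it depends on the regularity of the individual curves, which does not affect the rate when all $p_i$ are equal. The sparse and dense regimes turn out to be the ends of a continuum. The parametric rate is attainable while the median and the harmonic mean of the $p_i$ stay bounded, and at the transition the rate can be $\log n/\sqrt n$. The lower bound holds for every deterministic or curvewise randomized design, so no other placement of the points improves on random sampling. The upper bound is attained by a multilevel pooling estimator and needs only mean-square smoothness: the paths may be discontinuous, and no moments beyond the second are used. We also prove a central limit theorem in the supremum norm for this estimator, with the same limit as for continuously observed curves.
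\end{abstract}

\noindent{\itshape Keywords.}\quad asynchronous design, branching random walk, functional data, minimax optimality, pooling, supremum norm

\section{Introduction}

Functional data are often recorded at very different frequencies. A longitudinal study may see most subjects once or twice and monitor a few of them almost continuously. The many sparse curves are good for learning the overall level of the mean function, and the few dense curves are good for learning its local shape. This paper determines how accurately the two kinds of information, and all kinds in between, can be combined when the error is measured uniformly.

The theory of mean estimation is organized around a phase transition between sparse and dense designs. Cai and Yuan (2011) established it under $L_2$ loss, with a rate that is expressed through the harmonic mean of the numbers $p_i$ of observations per curve. Uniform upper bounds for pooled local linear estimators are due to Li and Hsing (2010) and Zhang and Wang (2016), and Zhang and Wang (2018) optimized the weights given to the curves. Simultaneous inference across the regimes is studied by Cai and Hu (2024).

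Berger, Hermann and Holzmann (2023) found the minimax rate in the supremum norm for a common grid and H\"older continuous paths. In the dense case they obtained the exact $\sqrt n$ rate and a central limit theorem. They note that their method extends to asynchronous designs in which the $p_i$ are large and of the same order. They also point out that neither the $\sqrt n$ rate nor the limit theorem was available for estimators which pool the observations, as one must when curves are sparse. Recently Chang and Hu (2026) obtained uniform minimax rates under independent and common designs, also for manifold-valued curves, with a common number of observations per curve.

The closest work on unequal frequencies that we know of is Cai, Chakraborty and Vuursteen (2024). They consider privacy-constrained estimation from servers with different numbers of measurements. Their loss is the integrated squared error, the paths are as smooth as the mean, and the bounds match up to logarithmic factors. Resolution-dependent weights, and a quantity of the type \eqref{eq:info} below, already occur there.

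We give the exact order of the sup-norm risk for all $(p_1,\dots,p_n)$. Let the domain have dimension $d$, let the mean have smoothness $\alpha$, and let the random deviations from the mean have smoothness $\beta\le\alpha$. Put
\begin{equation}\label{eq:info}
I_j=\sum_{i=1}^n \min\big(p_i2^{-jd},\,2^{2j\beta}\big),\qquad j=0,1,2,\dots
\end{equation}
We show that the minimax risk is of the order
\begin{equation}\label{eq:rate}
r=\min_{J\ge0}\big(2^{-J\alpha}+s_J\big),\qquad
s_J=\sum_{k\ge0}\bigg(2^k\sum_{\substack{2^k\le j+1<2^{k+1}\\ j\le J}}\frac1{I_j}\bigg)^{1/2}.
\end{equation}
The constants do not depend on $n$ or on the $p_i$. The lower bound holds however the points are placed. The upper bound holds for random designs with an unknown density and requires only two moments. The formula gives a necessary and sufficient condition for the $\sqrt n$ rate, and we prove the corresponding central limit theorem for a pooling estimator. When the $p_i$ follow a power law, \eqref{eq:rate} produces a continuum of rates, and these are polynomially faster than what a single bandwidth with optimal curve weights delivers.

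Several ideas in the proofs come from elsewhere. Estimating successive corrections from different samples is the principle of multilevel Monte Carlo (Giles, 2008). Truncation gives sub-Gaussian deviations under two moments (Catoni, 2012), and Bartl and Mendelson (2025) combined such robust estimates with chaining. Our lower bound hides a signal along a random branch of a tree and uses the second moment method, as in Arias-Castro, Cand\`es, Helgason and Zeitouni (2008). The main additional step is to embed such a tree in functional data with an arbitrary design, in such a way that no logarithm is lost.

Section \ref{sec:model} introduces the model and the estimator. Section \ref{sec:rates} contains the upper and lower bounds, and Section \ref{sec:clt} the limit theorem. Examples follow in Section \ref{sec:examples}, and Section \ref{sec:discussion} lists what remains open. All proofs are in Section \ref{sec:proofs}.

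\subsubsection*{Notation}

We write $T=[0,1]^d$, and $\nrm{\cdot}$ denotes both the supremum norm on $T$ and the maximum norm on $\R^d$. Integrals are over $T$ with respect to Lebesgue measure unless stated otherwise. For $t>0$ let $[y]_t=\max(-t,\min(y,t))$. The constants $c,C>0$ may change from line to line. They depend only on the parameters $d,\alpha,\beta,L,\sigma,L_f,f_{\min}$ introduced below. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.

\section{The model, smoothness classes and multilevel estimators}\label{sec:model}

We observe $(X_{il},Y_{il})$, where $X_{il}\in T$ and
\begin{equation}\label{eq:model}
Y_{il}=\mu(X_{il})+Z_i(X_{il})+\varepsilon_{il},\qquad l=1,\dots,p_i,\quad i=1,\dots,n.
\end{equation}
The integers $p_i\ge1$ are arbitrary, and $N=\sum_ip_i$. If they are random and independent of the fields and the errors, we condition on them.

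For $\alpha>0$ let $\underline\alpha$ be the largest integer strictly below $\alpha$. The norm $\|g\|_{\cH,\alpha}$ is the sum of two terms: the largest supremum norm of a partial derivative of order at most $\underline\alpha$, and the largest H\"older constant, with exponent $\alpha-\underline\alpha$, of a partial derivative of order $\underline\alpha$. Let $\cH(\alpha,L)=\{g:\|g\|_{\cH,\alpha}\le L\}$.

Throughout, $0<\beta\le\alpha$ and $\mu\in\cH(\alpha,L)$. We use two classes of centered, jointly measurable, square integrable random fields:
\begin{align*}
\cZ_0&=\{Z:\ \text{every path of $Z$ lies in }\cH(\beta,L)\},\\
\cZ&=\{Z:\ x\mapsto\E[\xi Z(x)]\text{ lies in $\cH(\beta,L)$ for every random variable $\xi$ with }\E\xi^2\le1\}.
\end{align*}
Clearly $\cZ_0\subset\cZ$. Lower bounds will be proved over $\cZ_0$ and upper bounds over $\cZ$.

\begin{remark}
The class $\cZ$ is a condition on the covariance kernel alone. For $\beta\le1$ it amounts, up to the value of the constant, to
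\[
\E Z(x)^2\le L^2,\qquad \E\big(Z(x)-Z(y)\big)^2\le L^2\nrm{x-y}^{2\beta}.
\]
Brownian motion and the compensated Poisson process satisfy this with $\beta=1/2$. Up to constants, the class of Berger et al.\ (2023), which has H\"older paths with a square integrable H\"older constant, lies between $\cZ_0$ and $\cZ$.
\end{remark}

\begin{assumption}[Distributions]\label{ass:dist}
The fields $Z_1,\dots,Z_n$ are independent copies of $Z$. The errors $\varepsilon_{il}$ are independent and centered, with variances at most $\sigma^2$. The design vectors $X_i=(X_{i1},\dots,X_{ip_i})$ are independent across $i$. Fields, errors and designs are mutually independent.
\end{assumption}

This allows every deterministic design. The upper bounds require more.

\begin{assumption}[Design]\label{ass:design}
The points $X_{il}$ are independent with densities $f_{il}$, and $p_i^{-1}\sum_lf_{il}=f$ for every $i$. The unknown density $f$ lies in $\cH(\beta,L_f)$ and satisfies $f\ge f_{\min}>0$.
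\end{assumption}

Assumption \ref{ass:design} covers i.i.d.\ points as well as jittered grids with one point in each cell.

\subsubsection*{The estimator}

Let $\cD_j$ be the partition of $T$ into dyadic cubes of side length $2^{-j}$. Let $\cS_j$ be the space of functions that are polynomials of degree at most $\underline\alpha$ on each cube of $\cD_j$. Denote by $\Pi_j$ the orthogonal projection of $L_2(T)$ onto $\cS_j$ and by $K_j(x,y)$ its kernel. With $K_{-1}=0$ put
\[
h_j^x(y)=K_j(x,y)-K_{j-1}(x,y).
\]
Curve $i$ contributes to resolution level $j$ with the weight
\[
w_{ij}=\frac{I_{ij}}{I_j},\qquad I_{ij}=\min\big(p_i2^{-jd},2^{2j\beta}\big),
\]
so that $\sum_iw_{ij}=1$. The first term in $I_{ij}$ is the order of the number of points of the curve in a cube of $\cD_j$. The second is the precision that remains if the curve is observed completely, since its own local fluctuations have size $2^{-j\beta}$.

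Fix a finest level $J\ge0$. Group the levels into blocks, and set
\[
B_k=\{j\le J:\ 2^k\le j+1<2^{k+1}\},\qquad V_k=\sum_{j\in B_k}\frac1{I_j},\qquad t_k=\big(2^{-k}V_k\big)^{1/2}.
\]
Then $s_J=\sum_k(2^kV_k)^{1/2}$. Only nonempty blocks are used, and $j_k$ denotes the last level in $B_k$. The contribution of curve $i$ to block $k$ is
\[
\Xi_{ik}(x)=\frac1{p_i}\sum_{l=1}^{p_i}Y_{il}\sum_{j\in B_k}w_{ij}\,h_j^x(X_{il}),
\]
which is an element of $\cS_{j_k}$. Fix a set of nodes in the interior of $T$ that is unisolvent for polynomials of degree at most $\underline\alpha$, and rescale it to each cube of $\cD_{j_k}$. Let $\hat A_k\in\cS_{j_k}$ be the function with
\[
\hat A_k(x)=\sum_{i=1}^n\big[\Xi_{ik}(x)\big]_{t_k}\qquad\text{at all these nodes }x,
\]
and let $\hat A=\sum_k\hat A_k$. This estimates $\Pi_J(\mu f)$. To remove the design density we use the operators
\[
Mg=\Pi_J(gf),\qquad \hat Mg=\frac1N\sum_{i,l}K_J(\cdot,X_{il})\,g(X_{il}).
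\]
Write $\hat M^{-1}$ for the inverse of the restriction of $\hat M$ to $\cS_J$. The estimator is
\begin{equation}\label{eq:estimator}
\hat\mu_J=\big[\hat M^{-1}\hat A\big]_{L+1},
\end{equation}
with $\hat\mu_J=0$ if the inverse does not exist. Without truncation, and with the weights $p_i/N$ on all levels, this would be the ordinary pooled least squares fit in $\cS_J$.

\section{Optimal rates of estimation for the mean function}\label{sec:rates}

\subsubsection*{Upper bounds}

\begin{theorem}\label{thm:upper}
Under Assumptions \ref{ass:dist} and \ref{ass:design}, for all $n$, all $p_1,\dots,p_n$ and all $J\ge0$,
\[
\sup_{\mu\in\cH(\alpha,L),\,Z\in\cZ}\E\nrm{\hat\mu_J-\mu}\le C\big(2^{-J\alpha}+s_J\big).
\]
In particular, if $J$ attains the minimum in \eqref{eq:rate}, the risk is at most $Cr$.
\end{theorem}

The proof, in Section \ref{sec:proofupper}, shows that block $k$ has variance of order $V_k$, although the levels within a curve may be perfectly correlated. Since the block is determined by $\exp(O(2^k))$ values, it contributes $(2^kV_k)^{1/2}$ to the uniform error.

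\subsubsection*{Lower bounds}

\begin{theorem}\label{thm:lower}
Let Assumption \ref{ass:dist} hold with $\mathcal N(0,\sigma^2)$ errors, $\sigma>0$. There is a constant $c=c(d,\alpha,\beta,L,\sigma)>0$ such that for all $n$, all $p_1,\dots,p_n$ and all distributions of the design vectors $X_1,\dots,X_n$,
\[
\inf_{\hat\mu}\ \sup_{\mu\in\cH(\alpha,L),\,Z\in\cZ_0}\Prob\big(\nrm{\hat\mu-\mu}\ge cr\big)\ge\frac14,
\]
where the infimum is over all estimators.
\end{theorem}

The proof is given in Section \ref{sec:prooflower}.

\subsubsection*{Discussion}

\begin{corollary}\label{cor:minimax}
Suppose that Assumptions \ref{ass:dist} and \ref{ass:design} hold with $\mathcal N(0,\sigma^2)$ errors. Over $\cH(\alpha,L)$ and any class of fields between $\cZ_0$ and $\cZ$, the minimax risk in the supremum norm is of order $r$. Along a sequence of designs it is $O(n^{-1/2})$ if and only if
\[
\sqrt n\,s_{J_n}=O(1),\qquad\text{where }J_n=\big\lceil(\log_2n)/(2\alpha)\big\rceil.
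\]
\end{corollary}

\begin{remark}[Equal frequencies]\label{rem:equal}
If all $p_i=p$, then $1/I_j\asymp n^{-1}(2^{-2j\beta}+2^{jd}/p)$. Hence $s_J\asymp n^{-1/2}+((J+1)2^{Jd}/(np))^{1/2}$ and
\[
r\asymp n^{-1/2}+\Big(\frac{\log(enp)}{np}\Big)^{\alpha/(2\alpha+d)}.
\]
These are the two stochastic terms of Berger et al.\ (2023), and for $d=1$ the expression agrees with the independent-design rate of Chang and Hu (2026). Their additional discretization term for a common grid does not arise here. The parameter $\beta$ has disappeared from the rate.
\end{remark}

\begin{remark}[The logarithmic factors]
The quantity $s_J$ is the chaining sum of a branching random walk whose steps in generation $j$ have variance $1/I_j$. It satisfies
\[
\max_{j\le J}\Big(\frac{j+1}{I_j}\Big)^{1/2}\lesssim s_J\lesssim\Big((J+1)\sum_{j\le J}\frac1{I_j}\Big)^{1/2}.
\]
The left side is what the usual lower bound with bumps of one width gives. The right side is what a union bound gives. Neither is correct in general. The left side is too small by a factor $\sqrt{\log n}$ in the critical case of Example \ref{ex:power}, and the right side is too large by that factor in the dense case.
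\end{remark}

\begin{remark}[Designs and bands]
Theorem \ref{thm:lower} does not use Assumption \ref{ass:design}. For given $p_1,\dots,p_n$, no deterministic or curvewise randomized design has a smaller order of risk than i.i.d.\ sampling. By Markov's inequality, $\hat\mu_J\pm Cr/\delta$ is a uniform confidence band of level $1-\delta$ over the whole model when $J$ attains the minimum in \eqref{eq:rate}. A band of fixed half-width below $cr$ has worst-case coverage at most $3/4$.
\end{remark}

\section{Asymptotic normality}\label{sec:clt}

Now fix $\mu\in\cH(\alpha,L)$, $Z\in\cZ$ and $f$, and let the $p_i$ and $J$ depend on $n$. Let $G$ be a centered Gaussian field with the covariance kernel of $Z$. By Kolmogorov's criterion we may take its paths to be continuous, even if those of $Z$ are not.

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{ass:dist} and \ref{ass:design} hold. Suppose that, as $n\to\infty$,
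\begin{enumerate}
\item[(i)] $n^{-1}\#\{i:p_i\le m\}\to0$ for every fixed $m$;
\item[(ii)] $\sqrt n\,2^{-J\alpha}\to0$ and $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\sqrt n\sum_{k>K}(2^kV_k)^{1/2}=0$.
\end{enumerate}
Then $\sqrt n(\hat\mu_J-\mu)$ converges in distribution to $G$ in the supremum norm.
\end{theorem}

Condition (ii) asks that the series in Corollary \ref{cor:minimax} converge uniformly in $n$, for a slightly finer level than $J_n$. If all $p_i=p$, a suitable $J$ exists as soon as $p/(n^{d/(2\alpha)}\log n)\to\infty$, by the bound on $1/I_j$ in Remark \ref{rem:equal}. This gives the parametric rate and the limit theorem for a pooling estimator, as asked for by Berger et al.\ (2023). In general a typical $p_i$ may grow arbitrarily slowly, as the next section shows.

\section{Examples}\label{sec:examples}

In each example we find a level $J$ with $s_J\asymp2^{-J\alpha}$. By monotonicity of the two terms, their common order is that of $r$. We assume $n\ge2$.

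\begin{example}[Power laws]\label{ex:power}
Let $p_i=\lceil(n/i)^{1/q}\rceil$ for a fixed $q>0$, so that a fraction of order $u^{-q}$ of the curves has more than $u$ points. Constants may now depend on $q$. The median and the harmonic mean of the $p_i$ are bounded for every $q$.

For $1\le u\le n^{1/q}$, the sum $\sum_i\min(p_i,u)$ has order $nu^{1-q}$, $n\log(eu)$ or $n$, according as $q<1$, $q=1$ or $q>1$. Take $u=2^{j(2\beta+d)}$ and put
\[
q^*=\frac{2\beta}{2\beta+d},\qquad \gamma=q(2\beta+d)-2\beta.
\]
For $q<1$ we obtain $I_j\asymp n2^{-j\gamma}$ as long as $2^{j(2\beta+\gamma)}\le n$. This range contains the balancing level, because $\beta\le\alpha$. The cases $q\ge1$ are similar, and we find
\[
r\asymp\begin{cases}
n^{-1/2},&q<q^*,\\
n^{-1/2}\log n,&q=q^*,\\
(\log n/n)^{\alpha/(2\alpha+\gamma)},&q^*<q<1,\\
n^{-\alpha/(2\alpha+d)},&q=1,\\
(\log n/n)^{\alpha/(2\alpha+d)},&q>1.
\end{cases}
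\]
As $q$ moves from $q^*$ to $1$, the effective dimension $\gamma$ moves from $0$ to $d$. At $q=q^*$ all levels are equally noisy, and their maxima add up to a full factor $\log n$.

If $q<q^*$ and all $p_i$ are multiplied by an integer that tends to infinity arbitrarily slowly, the conditions of Theorem \ref{thm:clt} hold for a suitable $J$.
\end{example}

\begin{example}[A few dense curves]
Let $n_0\ge1$ curves have $p_i\ge2^{J_n(2\beta+d)}$, and let the others have one point each. Since $r\ge n^{-1/2}$, it suffices to consider $j\le J_n$. There $I_j\asymp n2^{-jd}+n_02^{2j\beta}$, and the two terms cross where $2^{j(2\beta+d)}\asymp n/n_0$. Therefore
\[
r\asymp\min\bigg\{\Big(\frac{\log n}{n}\Big)^{\alpha/(2\alpha+d)},\ \Big(\frac{\log(en/n_0)}{n^{2\beta/(2\beta+d)}\,n_0^{d/(2\beta+d)}}\Big)^{1/2}\bigg\}.
\]
For $d=\beta=1$ the second term is $n^{-1/3}n_0^{-1/6}$, up to the logarithm. It can be polynomially smaller than the error attainable from either group alone.
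\end{example}

\begin{remark}[One bandwidth is not enough]
Consider a linear estimator of $\mu(x)$ whose weights sum to one and vanish beyond distance $h$ from $x$. Local polynomial estimators with arbitrary curve weights are of this form. Let $D$ be the number of curves with a point in the window. If $Z$ is the constant $\pm L$ with a random sign, the variance given the design is at least $L^2/D$, by the Cauchy--Schwarz inequality.

Under Assumption \ref{ass:design} we have $\E D\lesssim\sum_i\min(1,p_ih^d)$. In Example \ref{ex:power} with $q<1$ this is $\lesssim nh^{dq}$. Balancing against the usual bias $h^\alpha$ gives at best $n^{-\alpha/(2\alpha+dq)}$. This is polynomially slower than $r$, since $\max(\gamma,0)<dq$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Our results give the best uniform accuracy that can be obtained from prescribed numbers of observations, and they show that random sampling achieves it. They do not give the risk of each individual fixed design. That risk can be larger than $r$, as the discretization term for a common grid shows, and its exact order for general asynchronous fixed designs remains open.

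The estimator uses $\alpha$, $\beta$ and $L$. We have not treated adaptation to these parameters. Turning Theorem \ref{thm:clt} into an asymptotically exact band also requires an estimate of the quantiles of $\nrm G$, which we do not study here.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:proofupper}

We use the following standard facts. The function $K_j(x,\cdot)$ is bounded by $C2^{jd}$ and is supported on the cube of $\cD_j$ containing $x$. Hence $\nrm{\Pi_jg}\le C\nrm g$. Taylor expansion then gives
\begin{equation}\label{eq:approx}
\nrm{\Pi_j\mu-\mu}\le C2^{-j\alpha},\qquad \Big|\int h_j^xg\Big|\le C2^{-j\beta}\|g\|_{\cH,\beta}.
\end{equation}
For fixed $x$ we have $h_j^x\in\cS_j$ and $h_j^x\perp\cS_{j-1}$. So the functions $h_j^x$, $j\ge0$, are orthogonal, and $\int(h_j^x)^2\le C2^{jd}$.

We also use the maximal form of Bernstein's inequality (van der Vaart and Wellner, 1996, Lemmas 2.2.9 and 2.2.10). If each of $S_1,\dots,S_m$ is a sum of independent centered variables bounded by $b$, and has variance at most $v$, then
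\begin{equation}\label{eq:bernstein}
\E\max_{a\le m}|S_a|\le C\big(\sqrt{v\log(2m)}+b\log(2m)\big).
\end{equation}

Put $A_k(x)=\sum_{j\in B_k}\int h_j^x\mu f$. Then $A_k\in\cS_{j_k}$ and $\sum_kA_k=M\mu$.

\begin{lemma}\label{lem:moment}
For all $k$ and $x$ we have $\sum_i\E\,\Xi_{ik}(x)=A_k(x)$ and $\sum_i\E\,\Xi_{ik}(x)^2\le CV_k$.
\end{lemma}

\begin{proof}
Let $U_i=\mu+Z_i$ and $g_i=\sum_{j\in B_k}w_{ij}h_j^x$. Given $Z_i$, the summands of $\Xi_{ik}(x)$ are independent. By Assumption \ref{ass:design},
\begin{equation}\label{eq:conditional}
\E[\Xi_{ik}(x)\mid Z_i]=\int g_iU_if,\qquad
\operatorname{Var}(\Xi_{ik}(x)\mid Z_i)\le\frac1{p_i}\int g_i^2(U_i^2+\sigma^2)f.
\end{equation}
The first claim follows since $\sum_iw_{ij}=1$.

We have $\sup_y\E U_i(y)^2\le C$ and $I_{ij}2^{jd}/p_i\le1$. By orthogonality, the expected conditional variances therefore sum to at most
\[
C\sum_i\sum_{j\in B_k}\frac{w_{ij}^22^{jd}}{p_i}\le C\sum_{j\in B_k}\sum_i\frac{I_{ij}}{I_j^2}=CV_k.
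\]

It remains to bound the conditional means. If $\E\xi^2\le1$, the function $y\mapsto\E[\xi U_i(y)]f(y)$ has $\beta$-H\"older norm at most $C$. By \eqref{eq:approx}, Fubini's theorem and duality in $L_2(\Prob)$,
\[
\Big\|\int h_j^xU_if\Big\|_{L_2(\Prob)}\le C2^{-j\beta}.
\]
Moreover $\sum_iw_{ij}w_{ij'}\le\max_iw_{ij}\le2^{2j\beta}/I_j$. Minkowski's inequality now gives
\begin{align*}
\sum_i\E\Big(\int g_iU_if\Big)^2
&\le C\sum_{\substack{j,j'\in B_k\\ j\le j'}}2^{-(j+j')\beta}\sum_iw_{ij}w_{ij'}\\
&\le C\sum_{j\in B_k}\frac1{I_j}\sum_{j'\ge j}2^{-(j'-j)\beta}\le CV_k.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:block}
For all $k$ we have $\E\nrm{\hat A_k-A_k}\le C(2^kV_k)^{1/2}$.
\end{lemma}

\begin{proof}
Since $\hat A_k-A_k\in\cS_{j_k}$, its supremum norm is at most $C$ times its maximum over the nodes. The number $m$ of nodes satisfies $\log(2m)\le C2^k$.

We have $|y-[y]_t|\le y^2/t$. So by Lemma \ref{lem:moment}, the bias at a node is at most $CV_k/t_k=C(2^kV_k)^{1/2}$. The centered part is a sum of independent variables bounded by $2t_k$, with variance at most $CV_k$. The claim follows from \eqref{eq:bernstein}, because $2^kt_k=(2^kV_k)^{1/2}$.
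\end{proof}

For the design step define
\[
\Delta=\sup_{g\in\cS_J,\ \nrm g\le1}\nrm{\hat Mg-Mg},\qquad \Delta_\mu=\nrm{\hat M\mu-M\mu},\qquad \delta_J=\Big(\frac{J+1}{I_J}\Big)^{1/2}.
\]
If $J\in B_k$, then $\delta_J\le(2\cdot2^kV_k)^{1/2}\le\sqrt2\,s_J$.

\begin{lemma}\label{lem:design}
If $s_J\le1$, then $\E(\Delta+\Delta_\mu)\le C\delta_J$. There is a constant $c_0>0$ such that on the event $\mathcal E=\{\Delta\le c_0\}$ the inverse $\hat M^{-1}$ exists, and
\[
\nrm{\hat M^{-1}g}\le C\nrm g\ \ \text{for }g\in\cS_J,\qquad \nrm{\hat Mg}\le C\nrm g\ \ \text{for all bounded }g.
\]
\end{lemma}

\begin{proof}
Take an orthonormal basis of the polynomials of degree at most $\underline\alpha$ on $T$. Transport it affinely to each $Q\in\cD_J$ and extend it by zero. This gives functions $e_{Q,a}$ bounded by $C$, with $K_J(x,y)=2^{Jd}\sum_{Q,a}e_{Q,a}(x)e_{Q,a}(y)$.

Thus $\Delta+\Delta_\mu$ is at most $C$ times the largest absolute deviation from the mean among the $O(2^{Jd})$ sums
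\[
\frac{2^{Jd}}N\sum_{i,l}e_{Q,a}(X_{il})\,g(X_{il}),\qquad g=\mu\ \text{ or }\ g=e_{Q,a'}.
\]
Both the summands and the variances of these sums are bounded by $C2^{Jd}/N\le C/I_J$. So \eqref{eq:bernstein} gives the bound $C(\delta_J+\delta_J^2)\le C\delta_J$.

The operator $M$ acts cube by cube, and $\int_Qg\,Mg\ge f_{\min}\int_Qg^2$ for $g\in\cS_J$. Equivalence of norms on polynomials yields $\nrm{Mg}\ge2c_0\nrm g$ for some $c_0>0$. On $\mathcal E$ it follows that $\nrm{\hat Mg}\ge c_0\nrm g$ for $g\in\cS_J$.

Finally, for bounded $g$,
\[
\nrm{\hat Mg}\le C\nrm g\max_{Q\in\cD_J}\frac{2^{Jd}}N\#\{(i,l):X_{il}\in Q\}.
\]
The quantity under the maximum is the average of $\hat M1$ over $Q$. On $\mathcal E$ it is at most $\nrm{M1}+c_0\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The loss is at most $2L+1$, so we may assume $s_J\le1$. On $\mathcal E$ we have
\begin{equation}\label{eq:decomposition}
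\hat M^{-1}\hat A-\mu=\hat M^{-1}(\hat A-M\mu)+R,
\end{equation}
where
\[
R=\Pi_J\mu-\mu+\hat M^{-1}\big(\hat M(\mu-\Pi_J\mu)+M\mu-\hat M\mu\big).
\]
By \eqref{eq:approx} and Lemma \ref{lem:design}, $\nrm R\le C(2^{-J\alpha}+\Delta_\mu)$ on $\mathcal E$. By Lemma \ref{lem:block}, $\E\nrm{\hat A-M\mu}\le Cs_J$. The truncation in \eqref{eq:estimator} does not increase the error. Since $\Prob(\mathcal E^c)\le\E\Delta/c_0\le Cs_J$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:minimax} (optimality)}\label{sec:prooflower}

The sequence $s_J$ is increasing, and $s_0=n^{-1/2}$. We have $I_{J+1}\ge2^{-d}I_J$. If level $J$ lies in block $k$, adding level $J+1$ increases $s_J$ by at most $(2^{k+1}/I_{J+1})^{1/2}$. Hence
\begin{equation}\label{eq:doubling}
s_{J+1}\le\big(1+2^{(d+1)/2}\big)s_J.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
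\emph{Step 1: Amplitudes.}
Let $J$ be the largest integer with $s_J\le2^{-J\alpha}$. Then $r\le2\cdot2^{-J\alpha}\le2^{1+\alpha}s_{J+1}$, so \eqref{eq:doubling} gives $s_J\ge cr$. For $j\in B_k$ put
\[
a_j=I_j^{-1}(2^k/V_k)^{1/2}.
\]
Then $\sum_{j\in B_k}a_j=(2^kV_k)^{1/2}$ and $\sum_{j\in B_k}I_ja_j^2=2^k$. Consequently
\begin{equation}\label{eq:amplitudes}
\sum_{j\le J}a_j=s_J,\qquad \sum_{j\le J}a_j2^{j\alpha}\le1,\qquad \sum_{j\le\ell}I_ja_j^2\le2(\ell+1)\quad(\ell\le J).
\end{equation}
Choose the residue class modulo $3$ on which $\sum a_j$ is largest. Write its elements in $\{0,\dots,J\}$ as $\lambda_m=\lambda_0+3m$, $m=0,\dots,\bar m$, where $\lambda_0\le2$. Set
\[
b_m=a_{\lambda_m},\qquad \rho_m=2^{-\lambda_m},\qquad b=\sum_mb_m\ge s_J/3.
\]

\emph{Step 2: A tree of bumps.}
Consider the binary tree of depth $\bar m$. We write $|v|$ for the depth of a node $v$, and $v\le v'$ if $v$ equals $v'$ or is an ancestor of it. The root has a center $u\in[1/3,2/3]^d$, to be chosen in Step 3. If $v$ has depth $m$ and center $z_v$, its children have the centers $z_v\pm(\rho_m/4)e_1$, where $e_1$ is the first unit vector. All centers lie within $2/7$ of $u$, hence in $T$.

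Fix a smooth function $\psi:\R^d\to[0,1]$ that equals one on $\{\nrm x\le1/2\}$ and has support in $\{\nrm x<1\}$. Let
\[
\psi_v(x)=\psi\big((x-z_v)/\rho_{|v|}\big),\qquad Q_v=\{x:\nrm{x-z_v}<\rho_{|v|}\}.
\]
The cubes of two siblings are disjoint. They lie within distance $3\rho_{|v|}/8$ of the center of their parent $v$, where $\psi_v=1$. In particular the gradients $\nabla\psi_v$ have disjoint supports.

We claim that
\begin{equation}\label{eq:holder}
\Big\|\sum_vc_v\psi_v\Big\|_{\cH,\beta}\le C\qquad\text{whenever }|c_v|\le2\rho_{|v|}^\beta\text{ for all }v.
\end{equation}
Let $\beta'=\beta-\underline\beta\in(0,1]$. Each point lies in at most one cube of each depth, so all derivatives of order at most $\underline\beta$ are bounded by $C\sum_m\rho_m^{\beta'}\le C$. Now consider the increment of a derivative of order $\underline\beta$ over a distance $\delta$. The depths with $\rho_m<\delta$ contribute at most $C\delta^{\beta'}$. For the sum over the other depths, at most one term has a nonzero derivative of order $\underline\beta+1$ at any point, and this derivative is bounded by $C\delta^{\beta'-1}$. These depths therefore also contribute at most $C\delta^{\beta'}$. This proves \eqref{eq:holder}.

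Fix $\kappa\in(0,1]$ so that $\kappa$ times any function in \eqref{eq:holder} lies in $\cH(\beta,L)$.

\emph{Step 3: Placing the tree.}
If $X_{il}$ lies in the root cube, let $D_{il}$ be the depth of the deepest cube containing it. Define the weighted counts and their truncated means
\[
\nu_{iv}=\sum_{l:\,X_{il}\in Q_v}2^{D_{il}-|v|+1},\qquad
\mathcal I(v)=\sum_i\E\min\big(\rho_{|v|}^{-2\beta},\nu_{iv}\big).
\]
The expectation is over the design, so $\mathcal I(v)$ is a deterministic function of $u$.

Let $u$ be uniformly distributed for the moment. A given point lies in a given cube of depth $m$ with probability at most $6^d\rho_m^d$. A node has at most $2^s$ descendants $s$ generations below it. Hence, for $|v|=m$ and any realization of the design,
\[
\E_u\nu_{iv}\le6^dp_i\rho_m^d\sum_{s\ge0}2^{s+1}\,2^s\,8^{-sd}\le4\cdot6^dp_i\rho_m^d.
\]
By concavity of the minimum, $\E_u\mathcal I(v)\le4\cdot6^dI_{\lambda_m}$. Call $v$ \emph{good} if $\mathcal I(v)\le16\cdot6^dI_{\lambda_m}$. Each node is good with probability at least $3/4$.

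For a leaf $\omega$ let
\[
b(\omega)=\sum_{v\le\omega,\ v\text{ good}}b_{|v|}\le b.
\]
The average of $b(\omega)$ over $u$ and over the leaves is at least $3b/4$. So we can fix $u$ such that $b(\omega)\ge b/2$ for at least half of the leaves. This choice depends on the law of the design, but not on its realization.

\emph{Step 4: Hypotheses.}
Let $\tau\in(0,1/2]$ be a small constant. Put $\theta_v=\tau b_{|v|}\rho_{|v|}^{-\beta}$ for good nodes and $\theta_v=0$ for the others. By \eqref{eq:amplitudes} and $\beta\le\alpha$,
\begin{equation}\label{eq:theta}
\sum_{v\le\omega}\theta_v\le\tau\qquad\text{for every leaf }\omega.
\end{equation}
Let the noise-free curves be
\[
\mu+Z_i=\kappa\sum_v\rho_{|v|}^\beta\,\eta_{iv}\,\psi_v,
\]
with independent signs $\eta_{iv}\in\{-1,1\}$. Under $\Prob_0$ all signs have mean zero, so $\mu=0$. Under $\Prob_\omega$ the sign $\eta_{iv}$ has mean $\theta_v$ if $v\le\omega$, and mean zero otherwise. Then the mean function is
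\[
\mu_\omega=\kappa\tau\sum_{v\le\omega,\ v\text{ good}}b_{|v|}\psi_v.
\]
Under each hypothesis the $Z_i$ are i.i.d.\ and centered, and they belong to $\cZ_0$ by \eqref{eq:holder}. By \eqref{eq:amplitudes},
\[
\|\mu_\omega\|_{\cH,\alpha}\le C\tau\sum_mb_m\rho_m^{-\alpha}\le C\tau,
\]
which is at most $L$ for small $\tau$. Evaluation at $z_\omega$ gives $\nrm{\mu_\omega}\ge\kappa\tau b(\omega)$.

\emph{Step 5: A more informative experiment.}
Suppose that we observe the design and, for each triple $(i,l,v)$ with $X_{il}\in Q_v$, the variable
\[
\kappa\rho_{|v|}^\beta\,\eta_{iv}\,\psi_v(X_{il})+\sigma\,2^{-(D_{il}-|v|+1)/2}\,\zeta_{ilv},
\]
where the $\zeta_{ilv}$ are independent standard normal. For fixed $(i,l)$ the noise variances sum to less than $\sigma^2$. Summing over $v$ and adding independent Gaussian noise therefore reproduces $Y_{il}$. It suffices to prove the lower bound in this experiment, for possibly randomized estimators. We keep the notation $\Prob_0$ and $\Prob_\omega$.

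Given the design, the groups of observations belonging to different pairs $(i,v)$ are independent. Each group observes the sign $\eta_{iv}$ in Gaussian noise, with squared signal-to-noise ratio
\[
\gamma_{iv}\le\kappa^2\sigma^{-2}\rho_{|v|}^{2\beta}\,\nu_{iv}.
\]
Let $\hat\eta_{iv}$ be the posterior mean of $\eta_{iv}$ under $\Prob_0$. Given the design, it is distributed under $\Prob_0$ as $\tanh(\gamma_{iv}\eta_{iv}+\gamma_{iv}^{1/2}\zeta)$ with $\zeta$ standard normal. It is therefore centered. Since $\tanh^2y\le\min(1,y^2)$, its conditional second moment is at most $2\min(1,\gamma_{iv})$.

The law of $\eta_{iv}$ with mean $\theta_v$ has density $1+\theta_v\eta_{iv}$ with respect to the symmetric law. Hence
\[
\Lambda_\omega=\frac{d\Prob_\omega}{d\Prob_0}=\prod_i\prod_{v\le\omega}(1+\theta_v\hat\eta_{iv}).
\]

\emph{Step 6: The second moment.}
Let $\omega,\omega'$ be leaves whose last common ancestor has depth $m$. Conditional independence and centering give
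\[
\E_0[\Lambda_\omega\Lambda_{\omega'}\mid X_1,\dots,X_n]\le\prod_ie^{W_i},\qquad
W_i=2\sum_{v\le\omega,\ v\le\omega'}\theta_v^2\min(1,\gamma_{iv}).
\]
The variable $W_i$ depends only on $X_i$, and $W_i\le2\tau^2\le1$ by \eqref{eq:theta}. So the $W_i$ are independent, and $\E e^{W_i}\le\exp(2\E W_i)$. Only good nodes contribute to $W_i$. Using their definition and \eqref{eq:amplitudes}, we obtain
\[
\log\E_0[\Lambda_\omega\Lambda_{\omega'}]\le C\tau^2\sum_{m'\le m}b_{m'}^2I_{\lambda_{m'}}\le C\tau^2(m+1).
\]
For two independent uniform leaves, the last common ancestor has depth $m$ with probability at most $2^{-m}$. The uniform mixture $\bar\Prob$ of the $\Prob_\omega$ thus satisfies
\[
\chi^2(\bar\Prob,\Prob_0)\le\sum_{m\ge0}2^{-m}\big(e^{C\tau^2(m+1)}-1\big).
\]
Fix $\tau$ so small that the right side is at most $1/16$. Then the total variation distance between $\bar\Prob$ and $\Prob_0$ is at most $1/8$.

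Put $\delta=\kappa\tau b/4$, so that $\delta\ge cr$. Given an estimator $\hat\mu$, let $\pi$ be the largest probability of $\{\nrm{\hat\mu-\mu}\ge\delta\}$ over our hypotheses. Let $F=\{\nrm{\hat\mu}<\delta\}$. Then $\Prob_0(F)\ge1-\pi$.

For at least half of the leaves we have $\nrm{\mu_\omega}\ge2\delta$, and hence $\Prob_\omega(F)\le\pi$. So $\bar\Prob(F)\le(1+\pi)/2$. It follows that $1-\pi-1/8\le(1+\pi)/2$, that is, $\pi\ge1/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
The first claim combines Theorems \ref{thm:upper} and \ref{thm:lower}. If $s_{J_n}=O(n^{-1/2})$, then $r=O(n^{-1/2})$ by \eqref{eq:rate}. Conversely, let $r=O(n^{-1/2})$ and let $J$ attain the minimum in \eqref{eq:rate}. Then $J\ge J_n-O(1)$. Monotonicity and \eqref{eq:doubling} give $s_{J_n}=O(s_J)=O(n^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt} (asymptotic normality)}

Fix $K$. Since $J\to\infty$, the blocks $B_0,\dots,B_K$ are complete for large $n$, and $j_K=2^{K+1}-2$. Constants $c_K,C_K$ may depend on $K$. Put
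\[
H_{n,K}=n^{-1/2}\sum_{i=1}^n\Pi_{j_K}(Z_if).
\]

\emph{Step 1: The coarse blocks.} We show that
\begin{equation}\label{eq:coarse}
\Big\|\sqrt n\sum_{k\le K}(\hat A_k-A_k)-H_{n,K}\Big\|_\infty\to0\quad\text{in probability}.
\end{equation}
Let $j\le j_K$. By (i), $I_{ij}=2^{2j\beta}$ for all but $o(n)$ curves, so $I_j/n\to2^{2j\beta}$. Hence the numbers $nw_{ij}$ are bounded, and $n^{-1}\sum_i(nw_{ij}-1)^2\to0$. Condition (i) also gives $n^{-1}\sum_i1/p_i\to0$.

Fix $k\le K$ and a node $x$ of this block. Write
\[
n\,\Xi_{ik}(x)=\bar\Xi_i+R_i,\qquad \bar\Xi_i=\sum_{j\in B_k}\int h_j^x(\mu+Z_i)f.
\]
The $\bar\Xi_i$ are i.i.d.\ and square integrable, and the $R_i$ are independent. By \eqref{eq:conditional} and the preceding limits, $n^{-1}\sum_i\E R_i^2\to0$.

Next, $t_k\ge c_Kn^{-1/2}$, because $I_j\le n2^{2j\beta}$. The elementary inequality $|y-[y]_t|\le(|y|-t/2)_+^2/(2t)$ then yields
\[
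\sqrt n\sum_i\E\big|\Xi_{ik}(x)-[\Xi_{ik}(x)]_{t_k}\big|
\le C_K\Big(\E\big(|\bar\Xi_1|-c_K\sqrt n/2\big)_+^2+\frac1n\sum_i\E R_i^2\Big)\to0.
\]
So the truncation is negligible. By Lemma \ref{lem:moment} and Chebyshev's inequality,
\[
\sqrt n\big(\hat A_k(x)-A_k(x)\big)=n^{-1/2}\sum_i(\bar\Xi_i-\E\bar\Xi_i)+o_{\Prob}(1).
\]
As functions of $x$, the left side and the sum on the right lie in the fixed finite-dimensional space $\cS_{j_k}$. The statement therefore extends from the nodes to the supremum norm. Summing over $k\le K$ gives \eqref{eq:coarse}.

\emph{Step 2: The remainder.}
Let $\epsilon_{K,n}=\sqrt n\sum_{k>K}(2^kV_k)^{1/2}$. By (i) and (ii), $s_J=O(n^{-1/2})$. So Lemma \ref{lem:design} gives $\Delta\to0$ in probability and $\Prob(\mathcal E)\to1$.

For large $n$ the level $J$ lies in a block with index above $K$, so $\sqrt n\,\delta_J\le\sqrt2\,\epsilon_{K,n}$. Lemmas \ref{lem:block} and \ref{lem:design} then give
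\[
\sqrt n\,\E\Big(\sum_{k>K}\nrm{\hat A_k-A_k}+\Delta_\mu\Big)\le C\epsilon_{K,n},
\]
with $C$ independent of $K$. By Theorem \ref{thm:upper}, $\hat\mu_J$ is uniformly consistent, so the truncation in \eqref{eq:estimator} is inactive with probability tending to one. Now \eqref{eq:decomposition}, \eqref{eq:coarse} and (ii) show that for every $\epsilon>0$,
\begin{equation}\label{eq:linearization}
\lim_{K\to\infty}\limsup_{n\to\infty}\Prob\big(\mathcal E,\ \nrm{\sqrt n(\hat\mu_J-\mu)-\hat M^{-1}H_{n,K}}>\epsilon\big)=0.
\end{equation}

\emph{Step 3: The limit.}
Let $H\in\cS_{j_K}$ and $g=\Pi_J(H/f)$. The oscillation of $H/f$ on the cubes of $\cD_J$ is $o(1)\nrm H$, uniformly in $H$. Hence $\nrm{g-H/f}=o(1)\nrm H$. Since $\Pi_JH=H$, we have $Mg-H=\Pi_J((g-H/f)f)$, and thus
\[
\nrm{\hat Mg-H}\le(o(1)+C\Delta)\nrm H.
\]
As $\nrm{H_{n,K}}=O_{\Prob}(1)$, Lemma \ref{lem:design} shows that $\hat M^{-1}H_{n,K}=H_{n,K}/f+o_{\Prob}(1)$ in the supremum norm.

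By the central limit theorem in $\cS_{j_K}$, the fields $H_{n,K}$ converge in distribution to $\Pi_{j_K}(Gf)$. Since $Gf$ is continuous, $\Pi_{j_K}(Gf)/f\to G$ uniformly and almost surely as $K\to\infty$. All fields involved take values in the uniform closure of $\bigcup_j\cS_j$, which is separable. The theorem now follows from \eqref{eq:linearization} and the approximation theorem for weak convergence (Billingsley, 1999, Theorem 3.2). \qed

\end{document}
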